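\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hylomorphy and charged scalar hair of black holes in the
Einstein-Klein-Gordon-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A black hole has \textit{scalar hair} if a scalar field stays in equilibrium
outside its horizon, neither falling in nor escaping to infinity. A
\textit{no-hair theorem} states that this cannot happen in a given field
theory. Consider a complex field with mass $m$, gauge coupling $q$ and
potential $W\geq0$. Its charge can be stored in three ways, each with its own
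least cost in energy per unit charge:

\begin{itemize}
\item in waves of small amplitude, at the cost $m$;

\item in a Reissner-Nordstr\"{o}m black hole, at the cost
$\gamma=q/\sqrt{4\pi G}$;

\item in a large $Q$-ball \cite{Col}, at the cost
$\omega_{0}=\inf_{s>0}\sqrt{2W(s)}/s$, if the long range forces are neglected.
\end{itemize}

In flat space, Benci and Fortunato \cite{BF} used the inequality
$\omega_{0}<m$ to obtain \textit{hylomorphic} solitary waves as minimizers of
the energy at fixed charge. Here we apply their comparison of energy/charge
ratios to the no-hair problem.

We prove that a static, spherical, asymptotically flat black hole can have
charged scalar hair only if $\omega_{0}<\min\{m,\gamma\}$ (Theorem
\ref{nohair}). No smallness is assumed, and the horizon may be degenerate. In
particular, \textit{a massive charged field without self-interaction gives no
such hair}. This statement was part of a theorem of Mayo and Bekenstein
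\cite{MB}, whose proof was later found to be invalid for massive fields
\cite{HSY1}, \cite{HSY2}, \cite{HR}. We also prove that the condition is sharp:
when it holds, and $W$ obeys a mild growth bound, hairy black holes exist at
weak coupling (Theorem \ref{exist}).

\section{Hylomorphic black holes}

\subsection{The Einstein-Klein-Gordon-Maxwell equations}

Let $\kappa=4\pi G>0$ and $q>0$. We consider the action
\[
\int\left(\frac{R_{g}}{4\kappa}-\frac{1}{4}\mathcal{F}_{\alpha\beta}
\mathcal{F}^{\alpha\beta}-\frac{1}{2}\mathcal{D}_{\alpha}\psi\,
\overline{\mathcal{D}^{\alpha}\psi}-W(|\psi|)\right)dv_{g},
\]
where $\mathcal{F}=d\mathcal{A}$ and $\mathcal{D}=\partial+iq\mathcal{A}$. As
in \cite{MB}, \cite{HSY2}, \cite{HR}, a static spherical configuration has the
form
\[
g=-N\sigma^{2}dt^{2}+\frac{dr^{2}}{N}+r^{2}g_{S^{2}},\qquad
\mathcal{A}=\varphi\,dt,\qquad\psi=u\,e^{-i\omega t},
\]
where $N,\sigma,\varphi,u$ are real functions of $r$. The function $u$ may
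change sign. Put $\Omega=\omega-q\varphi$, and let $4\pi qH(r)$ be the electric
charge within the radius $r$. The field equations reduce to (see \cite{HR})
\begin{align}
\sigma' & =\kappa r\sigma\left(u'^{2}+\frac{\Omega^{2}u^{2}}{N^{2}\sigma^{2}}
\right),\label{e1}\\
(rN\sigma)' & =\sigma\left(1-\frac{\kappa q^{2}H^{2}}{r^{2}}
-2\kappa r^{2}W(u)\right),\label{e2}\\
\Omega' & =\frac{q^{2}\sigma H}{r^{2}},\qquad
H'=\frac{r^{2}\Omega u^{2}}{N\sigma},\label{e3}\\
(r^{2}N\sigma u')' & =r^{2}\sigma W'(u)-\frac{r^{2}\Omega^{2}u}{N\sigma}.
\label{e4}
\end{align}
We call this system (EKGM). The energy within the radius $r$ is $4\pi E(r)$,
where $E=r(1-N)/(2\kappa)$. By (\ref{e1}) and (\ref{e2}),
\begin{equation}
E'=r^{2}\varrho,\qquad\varrho=\frac{q^{2}H^{2}}{2r^{4}}+\frac{1}{2}Nu'^{2}
+\frac{\Omega^{2}u^{2}}{2N\sigma^{2}}+W(u).\label{density}
\end{equation}

\begin{definition}
\label{bh}A black hole is a classical solution of (EKGM) on an interval
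$(r_{h},\infty)$, $r_{h}>0$, with $N>0$ and $\sigma>0$, such that

\begin{itemize}
\item as $r\rightarrow r_{h}$, $N\rightarrow0$, while $u$ and the energy
density $\varrho$ stay bounded;

\item as $r\rightarrow\infty$, $\sigma\rightarrow1$, $u\rightarrow0$ and $E$
has a finite limit.
\end{itemize}

It is called hairy if $u\not\equiv0$.
\end{definition}

Nothing is required of $N'(r_{h})$, so degenerate horizons are included. We
shall see that $\Omega$ and $H$ have finite limits at infinity. We fix the
gauge by $\varphi(\infty)=0$, so that the frequency is $\omega=\Omega(\infty)$.

\subsection{The hylomorphy condition}

In analogy with \cite{BF}, the hylomorphy ratio of a charged black hole is
\[
\Lambda=\frac{E(\infty)}{|H(\infty)|}.
\]
If $u\equiv0$, then $\sigma=1$, $H$ is constant, and the solution belongs to
the Reissner-Nordstr\"{o}m family. In this case
\begin{equation}
E(\infty)=\frac{r_{h}}{2\kappa}+\frac{q^{2}H^{2}}{2r_{h}}\geq\gamma|H|,\qquad
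\gamma=\frac{q}{\sqrt{\kappa}},\label{RN}
\end{equation}
with equality for the extremal black holes. Thus gravity adds a second
threshold $\gamma$ to the threshold $m$ of flat space. The following conditions
on $W$ will occur.

\begin{itemize}
\item (W-i) \textbf{(Positivity)} $W\geq0$.

\item (W-ii) \textbf{(Mass)} $W\in C^{2}(\mathbb{R})$ is even, $W(0)=0$ and
$W''(0)=m^{2}$ with $m>0$.

\item (W-iii) \textbf{(Hylomorphy)}
$\omega_{0}:=\inf_{s>0}\sqrt{2W(s)}/s<\min\{m,\gamma\}$.

\item (W-iv) \textbf{(Growth)} There are $c,k\geq1$ such that
$-cs\leq W'(s)\leq c(s+s^{k})$ for $s\geq0$.
\end{itemize}

Their roles are as follows.

(W-i) and (W-ii) are standing assumptions. The first gives the dominant energy
condition. The second implies that $\omega_{0}\leq m$, and that
$W(s)\leq Cs^{2}$ on bounded sets.

(W-iii) says that a $Q$-ball is the cheapest of the three ways of storing
charge. For $\kappa=0$ it becomes the hylomorphy condition of \cite{BF}. In
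Section 3 it is a conclusion, and in Section 4 it is a hypothesis.

(W-iv) is used only in Section 4. It holds for every polynomial satisfying
(W-i) and (W-ii), and also for $\log(1+s^{2})$ and $1-e^{-s^{2}}$.

\section{A no-hair theorem}

Our main result is the following.

\begin{theorem}
\label{nohair}Assume (W-i), (W-ii), and let $\kappa,q>0$ be arbitrary. If
(EKGM) has a hairy black hole with frequency $\omega$, then
\[
\omega_{0}<|\omega|\leq m\qquad\text{and}\qquad\omega_{0}<\gamma.
\]
In particular, (W-iii) holds.
\end{theorem}

\begin{corollary}
\label{free}Assume (W-ii) and $W(s)\geq\frac{1}{2}m^{2}s^{2}$ for all $s$.
Then, for all $\kappa,q>0$, every black hole belongs to the
Reissner-Nordstr\"{o}m family. This applies to $W=\frac{1}{2}m^{2}s^{2}$ and to
$W=\frac{1}{2}m^{2}s^{2}+\beta s^{4}$, $\beta>0$.
\end{corollary}

These statements have a long history. For neutral fields with $W\geq0$ the
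absence of hair is classical \cite{Bek}, \cite{Sud}, \cite{PS}. Mayo and
Bekenstein \cite{MB} stated the same for charged fields and nondegenerate
horizons. Hong, Suzuki and Yamada \cite{HSY1}, \cite{HSY2} observed that the
proof neglects the mass term at infinity, so that it does not apply when $m>0$.
They, and independently Herdeiro and Radu \cite{HR}, found numerical
counterexamples with $Q$-ball potentials.

Since then it has been held that self-interactions are necessary for hair
\cite{HR}, \cite{FHRZ}, and the numerical work \cite{HRS} on a dyonic model
suggests that a repulsive quartic term is not enough. The proofs known to us
concern a test field on a fixed Reissner-Nordstr\"{o}m background \cite{Hod},
\cite{GS}. They do not exclude solutions far from that background, and the
question is a real one, because gravity alone binds the free field into charged
boson stars. The range $\omega_{0}<\omega<m$ was obtained heuristically and
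numerically in \cite{HSY1}, again for a test field. Theorem \ref{nohair} is
about the fully coupled system.

The proof is by contradiction. If $\omega_{0}\geq\min\{|\omega|,\gamma\}$, the
energy/charge ratio of the field is at least $\min\{|\omega|,\gamma\}$ at every
point. We turn this into a comparison between the metric and the electric
potential, which gives a sign to a virial identity.

Replacing $u,H,W(s),q$ by $\sqrt{\kappa}\,u,\ \kappa H,\ \kappa
W(s/\sqrt{\kappa}),\ \gamma$ transforms (EKGM) into the same system with
$\kappa=1$, and does not change $m,\omega_{0},\omega,\gamma$. So in this
section $\kappa=1$ and $\gamma=q$. We fix a hairy black hole and set
\[
\Phi=\frac{\Omega}{q},\quad Q=qH,\quad V=2W(u),\quad A=N\sigma^{2},\quad
D=rN\sigma.
\]
Equations (\ref{e2}) and (\ref{e3}) become
\begin{equation}
D'=\sigma\left(1-\frac{Q^{2}}{r^{2}}-r^{2}V\right),\qquad
\Phi'=\frac{\sigma Q}{r^{2}},\qquad
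Q'=\frac{q^{2}r^{2}\sigma\Phi u^{2}}{A}.\label{sys}
\end{equation}
We also use the Komar mass $K$ and a multiple $P$ of the radial pressure of the
scalar field:
\[
K=\frac{r^{2}A'}{2\sigma},\qquad
P=(rDu')^{2}+r^{4}\left(q^{2}\Phi^{2}u^{2}-AV\right).
\]
Note that $|P|\leq2r^{4}A\varrho$.

\begin{lemma}
\label{ident}We have
\begin{align}
P' & =q^{2}u^{2}(r^{4}\Phi^{2})'-V(r^{4}A)',\label{P}\\
K' & =\frac{\sigma Q^{2}}{r^{2}}+2\Phi Q'-r^{2}\sigma V.\label{K}
\end{align}
\end{lemma}

\textbf{Proof.} When $P$ is differentiated, the terms containing $u'$ cancel by
(\ref{e4}). This gives (\ref{P}). From $A=D\sigma/r$ we get
$2K=rD'+rD\sigma'/\sigma-D$. Hence, by (\ref{e1}) and (\ref{sys}),
\[
2KD+D^{2}=A(r^{2}-Q^{2})+P.
\]
In particular $K$ is $C^{1}$. We differentiate this equality, using (\ref{P})
and the relations
\[
A'(r^{2}-Q^{2}-r^{4}V)=2KD',\qquad AQQ'=q^{2}r^{4}u^{2}\Phi\Phi'.
\]
What remains is
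\[
2D(K'+D')=2rA+4q^{2}r^{3}\Phi^{2}u^{2}-4r^{3}AV
=2D\left(\sigma+2\Phi Q'-2r^{2}\sigma V\right),
\]
and (\ref{K}) follows from (\ref{sys}).

$\square$

By (\ref{e1}), $\sigma$ is nondecreasing, so $\sigma\leq1$. By
(\ref{density}), $r_{h}/2\leq E\leq E(\infty)$. Therefore $N$ and $A$ take
values in $(0,1)$, tend to $0$ at $r_{h}$ and tend to $1$ at infinity.

The next lemma is a variant of the pressure arguments of \cite{Bek},
\cite{Sud}.

\begin{lemma}
\label{virial}The inequality $V(rA)'\geq q^{2}u^{2}(r\Phi^{2})'$ cannot hold on
the whole of $(r_{h},\infty)$.
\end{lemma}

\textbf{Proof.} If it holds, then (\ref{P}) gives
\[
\left(\frac{P}{r^{3}}\right)'=-3ANu'^{2}+q^{2}u^{2}(r\Phi^{2})'-V(rA)'
\leq-3ANu'^{2}.
\]
Since $|P|\leq2r^{4}A\varrho$, we have $P\rightarrow0$ at $r_{h}$. Since $u$ is
not constant, $P\leq-cr^{3}$ for large $r$, with $c>0$. But
$|P|/r^{2}\leq2r^{2}\varrho$ is integrable.

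$\square$

\begin{lemma}
\label{ends}Up to the symmetry $(\Phi,Q)\mapsto(-\Phi,-Q)$, the functions
$\Phi$ and $Q$ are positive and nondecreasing. The functions $\Phi,Q,K$ have
finite limits at both ends, and $r^{2}(u^{2}+u'^{2})$ is integrable at
infinity. Moreover
\[
\lim_{r\rightarrow r_{h}}\frac{\Phi}{\sigma}=0,\qquad Q(r_{h})\leq r_{h},
\qquad K(r_{h})\geq0.
\]
\end{lemma}

\textbf{Proof.} Near $r_{h}$ the density $\varrho$ is bounded, hence so are
$Q$, $\Phi'$ and $N'$. Thus $\Phi(r_{h})$ exists. Since $\sigma$ is monotone,
$A'$ is integrable near $r_{h}$.

Suppose that $\Phi(r_{h})\neq0$. Near $r_{h}$ we have $V\leq Cu^{2}$, so
$P\geq cu^{2}$ with $c>0$, and (\ref{P}) gives $|P'|\leq C(1+|A'|)P$. As
$P\rightarrow0$ at $r_{h}$, Gronwall's lemma yields $u=0$ near $r_{h}$. By
uniqueness for (\ref{e4}), $u\equiv0$, which is excluded. Hence
$\Phi(r_{h})=0$, and $|\Phi(r)|\leq C\sigma(r)(r-r_{h})$ near $r_{h}$.

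The product $\Phi Q$ vanishes at $r_{h}$, and
$(\Phi Q)'\geq\sigma Q^{2}/r^{2}$. If it vanishes at some $r>r_{h}$, then
$Q=\Phi=0$ on $(r_{h},r)$, hence everywhere, because $(\Phi,Q)$ solves a linear
system. In that case $K$ is nonincreasing by (\ref{K}). If $K$ were negative
somewhere, $A$ would decrease from there on to its limit $1$, although $A<1$.
So $A'\geq0$, against Lemma \ref{virial}. Therefore $\Phi Q>0$, and we may
suppose $\Phi,Q>0$. Both are then nondecreasing by (\ref{sys}).

Since $(rN)'\leq1-Q^{2}/r^{2}$ and $N>0=N(r_{h})$, we have $Q(r_{h})\leq r_{h}$.
By (\ref{K}), $|K'|\leq4r^{2}\varrho$, so $K$ has finite limits at both ends.
Since $A>0=A(r_{h})$, we have $K(r_{h})\geq0$.

Finally, $r^{2}(u'^{2}+\Phi^{2}u^{2})$ is integrable at infinity by
(\ref{density}). As $\Phi$ is positive and nondecreasing, $r^{2}u^{2}$ and $Q'$
are integrable too. So $Q$ is bounded, and then $\Phi$ is bounded.

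$\square$

We can now put
\[
b=\min\{1,\Phi(\infty)\}\in(0,1],\qquad\text{so that}\qquad
qb=\min\{\gamma,|\omega|\}.
\]
In the next three lemmas we suppose that
\begin{equation}
V\geq q^{2}b^{2}u^{2}\quad\text{on }(r_{h},\infty).\label{nonhylo}
\end{equation}
We work with the functions
\[
w=\frac{\Phi}{\sqrt{A}},\qquad f=A-\Phi^{2}=A(1-w^{2}),\qquad
\nu=\frac{\Phi}{\sigma}+\frac{Q}{r},
\]
\[
M=K-\Phi Q,\qquad S=D+\Phi Q-M.
\]
Here $qw$ is the frequency measured by a static observer. Observe that
$\Phi Q'=q^{2}r^{2}\sigma w^{2}u^{2}$. From (\ref{e1}), (\ref{sys}), (\ref{K})
and (\ref{nonhylo}) we obtain
\begin{align}
f' & =\frac{2\sigma M}{r^{2}}=2\,\frac{M}{Q}\,\Phi',\label{f}\\
M' & =\Phi Q'-r^{2}\sigma V\leq\left(1-\frac{b^{2}}{w^{2}}\right)\Phi Q',
\label{M}\\
\nu' & =(1-w^{2})\frac{Q'}{r}-\frac{r\Phi u'^{2}}{\sigma},\label{nu}\\
S' & =\sigma,\qquad(r\Phi)'=\sigma\nu.\label{S}
\end{align}
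By (\ref{f}), the metric is governed by the energy/charge ratio $M/Q$. The
identity $S'=\sigma$ is a radial conservation law of the kind used inside the
horizon in \cite{CLY}. By Lemma \ref{ends}, the functions
$f,f/\sigma,\nu,M,S$ extend continuously to $r_{h}$, where $f=f/\sigma=0$ and
$\nu\leq1$.

The first inequality below is an elementary spherical version of the
mass-charge inequalities of \cite{GH}, \cite{Re}.

\begin{lemma}
\label{ratio}If (\ref{nonhylo}) holds, then
\[
r\left(1-\sqrt{N}\right)\geq bQ,\qquad\nu\leq\frac{1}{b},\qquad\Phi(\infty)=b.
\]
\end{lemma}

\textbf{Proof.} Let $B=r(1-\sqrt{N})-bQ$. Then $B(r_{h})\geq0$. Using
$(rN)'=1-2r^{2}\varrho$ and $\sqrt{N}Q'=q^{2}r^{2}wu^{2}$, we find
\[
2\sqrt{N}B'=\frac{Q^{2}}{r^{2}}-\left(1-\sqrt{N}\right)^{2}
+r^{2}\left[Nu'^{2}+q^{2}(w-b)^{2}u^{2}+V-q^{2}b^{2}u^{2}\right].
\]
The bracket is nonnegative. Wherever $B<0$ we have $0<1-\sqrt{N}<Q/r$, hence
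$B'>0$. It follows that $B\geq0$ everywhere.

Wherever $w\leq1$, we deduce
\[
\nu=w\sqrt{N}+\frac{Q}{r}\leq\frac{1}{b}\left(\sqrt{N}+\frac{bQ}{r}\right)
\leq\frac{1}{b}.
\]
So on the set $\{\nu>1/b\}$ we have $w>1$, and $\nu'\leq0$ by (\ref{nu}). Since
$\nu(r_{h})\leq1/b$, this set is empty. Letting $r\rightarrow\infty$, we get
$\Phi(\infty)\leq1/b$. By the definition of $b$, this excludes $\Phi(\infty)>1$.

$\square$

\begin{lemma}
\label{key}If (\ref{nonhylo}) holds, then $w\leq1$ on $(r_{h},\infty)$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{ratio}, $f(\infty)=1-b^{2}\geq0$. Suppose that the
open set $\{w>1\}=\{f<0\}$ is not empty, and let $(r_{1},r_{2})$ be any of its
components, $r_{h}\leq r_{1}<r_{2}\leq\infty$. Then $f/\sigma$ vanishes at
$r_{1}$, and $M(r_{1})\leq0$ by (\ref{f}). Consider
\[
T=r\Phi\nu-S=M-\frac{rf}{\sigma}.
\]
We have $T(r_{1})\leq0$ and, by (\ref{S}),
$T'=\sigma(\nu^{2}-1)+r\Phi\nu'$.

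\textit{Step 1: $\nu(r_{1})>1$.} By (\ref{nu}), $\nu'\leq0$ on $(r_{1},r_{2})$.
If $\nu(r_{1})\leq1$, then on this interval $T'\leq0$, so that
$M\leq rf/\sigma<0$ and $f$ is strictly decreasing. This forces $r_{2}=\infty$
and $f(\infty)<0$, which is false.

Step 1 and Lemma \ref{ratio} give $b<1$. Hence $f(\infty)>0$, and the set
$\{f<0\}$ is bounded.

\textit{Step 2: $M\leq(1-b^{4})\Phi Q$ at $r_{2}$.} At $r_{1}$ we have
$S\geq r\Phi\nu\geq br\Phi$. Moreover $(S-br\Phi)'=\sigma(1-b\nu)\geq0$. Thus
$S\geq br\Phi$ on $[r_{1},r_{2}]$. At a point of this interval where $w=1/b$,
we have $D=br\Phi\sqrt{N}$, and Lemma \ref{ratio} gives
\[
M=D+\Phi Q-S\leq\Phi Q-b\Phi r\left(1-\sqrt{N}\right)\leq(1-b^{2})\Phi Q.
\]
Let $r_{3}$ be the last such point, or $r_{3}=r_{1}$ if there is none. In both
cases $M\leq(1-b^{4})\Phi Q$ at $r_{3}$. Since $w(r_{2})=1$, we have $w\leq1/b$
on $(r_{3},r_{2})$. There (\ref{M}) gives
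\[
M'\leq(1-b^{4})\Phi Q'\leq(1-b^{4})(\Phi Q)',
\]
and Step 2 follows.

\textit{Step 3.} Let $\bar{r}$ be the supremum of the right endpoints of all
the components. Put $\bar{\Phi}=\Phi(\bar{r})$, $\bar{Q}=Q(\bar{r})$ and
$\varepsilon=1-b^{2}>0$. By continuity and Step 2, $f(\bar{r})=0$ and
$M(\bar{r})\leq2\varepsilon\bar{\Phi}\bar{Q}$. For $r\geq\bar{r}$ we have
$w\leq1$, so $M'\leq\varepsilon\Phi Q'$ by (\ref{M}). Since $\Phi$ is
nondecreasing,
\[
M\leq2\varepsilon\bar{\Phi}\bar{Q}+\varepsilon\Phi(Q-\bar{Q})
\leq\varepsilon Q\max\{2\bar{\Phi},\Phi\}.
\]
We insert this bound for $M/Q$ in (\ref{f}) and get
\[
f\leq2\varepsilon\int_{\bar{\Phi}}^{\Phi}\max\{2\bar{\Phi},t\}\,dt
\leq\varepsilon\Phi^{2}.
\]
Indeed, twice the integral equals $4\bar{\Phi}(\Phi-\bar{\Phi})\leq\Phi^{2}$ if
$\Phi\leq2\bar{\Phi}$, and equals $\Phi^{2}$ otherwise. Letting
$r\rightarrow\infty$, we obtain $\varepsilon\leq\varepsilon b^{2}$. This
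contradicts $b<1$.

$\square$

\begin{lemma}
\label{compare}If (\ref{nonhylo}) holds, then $b^{2}(rA)'\geq(r\Phi^{2})'>0$.
\end{lemma}

\textbf{Proof.} Let $Z=A-\Phi^{2}/b^{2}$ and $L=M-(b^{-2}-1)\Phi Q$. Then
$Z'=2\sigma L/r^{2}$. By Lemma \ref{key} and (\ref{M}),
\[
M'\leq(1-b^{2})\Phi Q'\leq(b^{-2}-1)(\Phi Q)',
\]
so $L$ is nonincreasing. Thus $Z'$ can change sign only from positive to
negative. Since $Z(r_{h})=0$ and, by Lemma \ref{ratio}, $Z(\infty)=0$, we have
$Z\geq0$.

We claim that $(rZ)'\geq0$. This is clear where $L\geq0$. If $L(r)<0$, then
$\sigma|L|$ is nondecreasing on $[r,\infty)$, and
\[
Z(r)=\int_{r}^{\infty}\frac{2\sigma|L|}{s^{2}}\,ds
\geq\frac{2\sigma(r)|L(r)|}{r}=-rZ'(r).
\]
This proves the first inequality. The second follows from Lemma \ref{ends}.

$\square$

\textbf{Proof of Theorem \ref{nohair}.} If (\ref{nonhylo}) were true, Lemma
\ref{compare} would give
\[
V(rA)'\geq q^{2}u^{2}b^{2}(rA)'\geq q^{2}u^{2}(r\Phi^{2})'
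\]
everywhere, against Lemma \ref{virial}. Hence $2W(u)<q^{2}b^{2}u^{2}$ at some
point, and so $\omega_{0}<qb=\min\{\gamma,|\omega|\}$. The bound
$|\omega|\leq m$ is Proposition \ref{freq} in the Appendix.

$\square$

Corollary \ref{free} is the case $\omega_{0}=m$.

\section{$Q$-hair}

\subsection{The energy as a functional of the matter fields}

We return to an arbitrary $\kappa>0$. Given $r_{h}>0$, functions $u,p$ on
$(r_{h},\infty)$ and a number $h$, we set
\[
H(r)=h-\int_{r}^{\infty}s^{2}up\,ds,\qquad
\tau(r)=\int_{r}^{\infty}s\left(u'^{2}+p^{2}\right)ds,
\]
\[
U=\frac{q^{2}H^{2}}{2r^{2}}+r^{2}W(u).
\]
For a black hole we take $p=\Omega u/(N\sigma)$ and $h=H(\infty)$. Then
(\ref{e1}) and (\ref{e2}) say that $\sigma=e^{-\kappa\tau}$ and
$(r-rN\sigma)'=2\kappa F_{0}(\tau,U)$, where
\[
F_{0}(\tau,U)=\frac{1-e^{-\kappa\tau}}{2\kappa}+e^{-\kappa\tau}U.
\]
Since $r\tau\rightarrow0$ at infinity, it follows that
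\begin{equation}
E(\infty)=\frac{r_{h}}{2\kappa}+\int_{r_{h}}^{\infty}F_{0}(\tau,U)\,dr.
\label{mass}
\end{equation}
This way of eliminating the metric is well known; see \cite{HS}. Only the total
charge $h$ will be controlled, so that the horizon and the field are free to
exchange charge.

\subsection{Existence results for $Q$-hair}

\begin{theorem}
\label{exist}Let $\gamma>0$ and assume (W-i)--(W-iv). Fix $a>0$ and $\lambda$
with $\omega_{0}<\lambda<\min\{m,\gamma\}$. There is $\kappa^{\ast}>0$ such
that, whenever
\[
0<\kappa<\kappa^{\ast},\qquad q=\gamma\sqrt{\kappa},\qquad0<r_{h}\leq a\kappa,
\]
(EKGM) has a hairy black hole with horizon radius $r_{h}$ and with
\[
u>0\text{ on }(r_{h},\infty),\qquad\omega_{0}<\omega\leq\lambda,\qquad
\Lambda<\lambda.
\]
The functions $N,\sigma,\Omega,H,u$ are $C^{2}$ up to $r_{h}$, and smooth if
$W$ is smooth. The horizon is nondegenerate: $\sigma(r_{h})>0$ and
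$N'(r_{h})>0$.
\end{theorem}

Together with Theorem \ref{nohair}, this gives a characterization.

\begin{corollary}
Assume (W-i), (W-ii), (W-iv), and let $\gamma>0$. The system (EKGM) has a hairy
black hole for some $\kappa,q>0$ with $q/\sqrt{\kappa}=\gamma$ if and only if
$\omega_{0}<\min\{m,\gamma\}$.
\end{corollary}

Solutions of this type were computed for sextic potentials in \cite{HSY2} and
\cite{HR}, where they are called black holes with $Q$-hair. The exchange of
charge between a $Q$-ball and a horizon is discussed heuristically in
\cite{HSY1}. Rigorous constructions of scalar hair have been given near the
Kerr metric \cite{CS} and with a negative cosmological constant \cite{Zh}. Both
start from a linear bound state, which is not available here \cite{Hod}.

We follow \cite{BF} instead, and minimize the energy at a charge for which the
hylomorphy ratio is below the threshold. The functional (\ref{mass}) is not
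coercive. We therefore modify it where gravity is strong, and show afterwards
that the minimizer avoids that region.

Fix $\theta$ with $\max\{1/2,\lambda^{2}/\gamma^{2}\}<\theta<1$, and let
$\delta=(1-\theta)/4$. Choose $\chi\in C^{1}([0,\infty))$ with $\chi(t)=t$ for
$t\leq\theta$, $0\leq\chi'\leq1$ and $\chi\leq1-2\delta$. Let
$\phi(t)=1-e^{-t}$ for $t\leq\log2$, continued affinely with slope $1/2$. For
$\tau,U\geq0$ define
\[
F(\tau,U)=\frac{X+Y-\chi(X)\chi(Y)}{2\kappa},\qquad X=\phi(\kappa\tau),\quad
Y=2\kappa U.
\]
Then $F(0,U)=U$, and the partial derivatives are
\[
2F_{\tau}=\phi'(\kappa\tau)\left(1-\chi'(X)\chi(Y)\right),\qquad
F_{U}=1-\chi(X)\chi'(Y).
\]
Using $t(1-t)\leq\phi(t)\leq t$ and $0\leq\chi(t)\leq t$, we get
\begin{gather}
\delta\leq2F_{\tau}\leq1,\qquad\max\{\delta,1-\kappa\tau\}\leq F_{U}\leq1,
\label{F1}\\
\max\{\delta,1-\kappa\tau\}\left(\frac{\tau}{2}+U\right)\leq F
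\leq\frac{\tau}{2}+U.\label{F2}
\end{gather}
Moreover $F$ and $F_{0}$ agree, with their first derivatives, in the region
\begin{equation}
\kappa\tau\leq\frac{1}{2},\qquad2\kappa U\leq\theta.\label{region}
\end{equation}

Let $\mathcal{X}$ be the Hilbert space of the triples
$(u,p,h)\in H_{loc}^{1}\times L_{loc}^{2}\times\mathbb{R}$ such that
\[
\int_{r_{h}}^{\infty}\left[r(r-r_{h})(u'^{2}+p^{2})+r^{2}u^{2}\right]dr
+h^{2}<\infty.
\]
By Fubini's theorem,
\begin{equation}
\int_{R}^{\infty}\tau\,dr=\int_{R}^{\infty}r(r-R)(u'^{2}+p^{2})\,dr
\qquad(R\geq r_{h}).\label{fub}
\end{equation}
Write $\Theta=\int_{r_{h}}^{\infty}\tau\,dr$. The monotonicity of $\tau$ and
the Cauchy-Schwarz inequality give
\begin{equation}
\tau(r)\leq\frac{\Theta}{r-r_{h}},\qquad
u(r)^{2}\leq\frac{\Theta}{r_{h}}\log\frac{r}{r-r_{h}}
\leq\frac{\Theta}{r-r_{h}}.\label{point}
\end{equation}
By (\ref{point}), Cauchy-Schwarz and (W-iv), the functions $u$, $H$, $U$,
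$W'(u)$ and $\int_{r}^{2r_{h}}(|u'|+|p|)\,ds$ have \textit{logarithmic growth}
at $r_{h}$, that is, they are bounded there by a power of $|\log(r-r_{h})|$.
Hence
\[
\mathcal{E}(u,p,h)=\frac{r_{h}}{2\kappa}+\int_{r_{h}}^{\infty}F(\tau,U)\,dr
\]
is finite on $\mathcal{X}$. We impose the charge through a penalty, and set
\[
I(u,p,h)=\mathcal{E}(u,p,h)+\lambda|h-\bar{h}|,
\]
where $\bar{h}$ is chosen in the next lemma. A minimizer of $I$ minimizes
$\mathcal{E}$ among the states with its own charge $h$. The penalty will keep
its frequency at most $\lambda$.

\begin{lemma}
\label{test}There is $\bar{h}>0$, independent of $\kappa$ and $r_{h}$, such
that $\inf I<\lambda\bar{h}$ for all small $\kappa$ and all
$r_{h}\leq a\kappa$.
\end{lemma}

\textbf{Proof.} Since $\lambda>\omega_{0}$, there is $s_{0}>0$ with
$2W(s_{0})<\lambda^{2}s_{0}^{2}$. We use the test function of \cite{BF}: $u_{R}$
equals $s_{0}$ on $[0,R]$, vanishes on $[R+1,\infty)$ and is affine in between.
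Take $p=\lambda u_{R}$ and $h=\bar{h}=\lambda\int_{0}^{\infty}r^{2}u_{R}^{2}dr$.
Then $H(r)=\lambda\int_{0}^{r}s^{2}u_{R}^{2}ds$. By (\ref{F2}) and (\ref{fub}),
\[
I-\lambda\bar{h}\leq\frac{a}{2}+\int_{0}^{\infty}r^{2}\left[\frac{1}{2}
(u_{R}')^{2}+W(u_{R})-\frac{\lambda^{2}}{2}u_{R}^{2}\right]dr
+\frac{\gamma^{2}\kappa}{2}\int_{0}^{\infty}\frac{H^{2}}{r^{2}}\,dr.
\]
The first integral is at most $-cR^{3}+CR^{2}$ for $R\geq1$, with $c>0$. Fix
$R$ so that it is less than $-a/2-1$. The last term is less than $1$ for small
$\kappa$.

$\square$

\begin{lemma}
\label{min}For $\kappa$ as in Lemma \ref{test}, $I$ has a minimizer $(u,p,h)$
with $u\geq0$. It satisfies $u\not\equiv0$, $h>0$ and
$\mathcal{E}<\lambda\min\{h,\bar{h}\}$.
\end{lemma}

\textbf{Proof.} Let $(u_{n},p_{n},h_{n})$ be a minimizing sequence. By
(\ref{F2}), $h_{n}$, $\Theta_{n}$ and $\int r^{2}W(u_{n})dr$ are bounded. By
(\ref{point}), $u_{n}$ and $\tau_{n}$ tend to $0$ at infinity uniformly in $n$.
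In particular $W(u_{n})\geq m^{2}u_{n}^{2}/4$ beyond a fixed radius. With
(\ref{point}), this shows that the sequence is bounded in $\mathcal{X}$.

Along a subsequence, $(u_{n},p_{n})$ converges weakly to some $(u,p)$,
$u_{n}\rightarrow u$ locally uniformly in $(r_{h},\infty)$, and $H_{n}(2r_{h})$
converges. Then $H_{n}$ converges pointwise to a function $H$ with
$H'=r^{2}up$. We define $h=H(\infty)$; this may differ from $\lim h_{n}$. At
every point $U_{n}\rightarrow U$ and $\liminf\tau_{n}\geq\tau$. As $F$ is
increasing in $\tau$, Fatou's lemma gives
\begin{equation}
\liminf_{n\rightarrow\infty}\int_{r_{h}}^{R}F(\tau_{n},U_{n})\,dr
\geq\int_{r_{h}}^{R}F(\tau,U)\,dr.\label{fatou}
\end{equation}

Next we show that charge which escapes to infinity costs at least $\lambda$ per
unit. Since $\lambda<m$, there is $\varepsilon\in(0,1)$ with
$(1-\varepsilon)^{2}m\geq\lambda$. For all large $R$ and all $n$, we have
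$\kappa\tau_{n}\leq\varepsilon$ and
$2W(u_{n})\geq(1-\varepsilon)m^{2}u_{n}^{2}$ on $[R,\infty)$. By (\ref{F2}) and
(\ref{fub}),
\begin{align*}
\int_{R}^{\infty}F(\tau_{n},U_{n})\,dr & \geq\frac{(1-\varepsilon)^{2}}{2}
\int_{R/\varepsilon}^{\infty}r^{2}\left(p_{n}^{2}+m^{2}u_{n}^{2}\right)dr\\
& \geq\lambda\left|h_{n}-H_{n}(R/\varepsilon)\right|.
\end{align*}
This, the triangle inequality and (\ref{fatou}) yield
\[
\inf I\geq\frac{r_{h}}{2\kappa}+\int_{r_{h}}^{R}F(\tau,U)\,dr
+\lambda\left|H(R/\varepsilon)-\bar{h}\right|.
\]
Letting $R\rightarrow\infty$, we see that $(u,p,h)$ is a minimizer. Changing
the signs of $u$ and $p$ on $\{u<0\}$ does not alter $I$, so we may take
$u\geq0$.

By Lemma \ref{test},
$0<\mathcal{E}<\lambda\bar{h}-\lambda|h-\bar{h}|\leq\lambda\min\{h,\bar{h}\}$.
If $u\equiv0$, then $H\equiv h$, and $F\geq U$ gives $\mathcal{E}\geq\gamma h$
as in (\ref{RN}). This is impossible, because $\lambda<\gamma$.

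$\square$

For this minimizer we define
\[
\sigma=F_{U}(\tau,U),\qquad D(r)=2\int_{r_{h}}^{r}F_{\tau}(\tau,U)\,ds,\qquad
\Omega(r)=q^{2}\int_{r_{h}}^{r}\frac{\sigma H}{s^{2}}\,ds,
\]
and $\omega=\Omega(\infty)$. By (\ref{F1}), $\delta\leq\sigma\leq1$ and
$\delta(r-r_{h})\leq D\leq r-r_{h}$.

\begin{lemma}
\label{EL}The minimizer satisfies
\begin{equation}
p=\frac{r\Omega u}{D},\qquad
rDu'=\int_{r_{h}}^{r}s^{2}\left(\sigma W'(u)-\Omega p\right)ds.\label{euler}
\end{equation}
The functions $\Omega$ and $H$ are positive and nondecreasing, and
$\omega\leq\lambda$.
\end{lemma}

\textbf{Proof.} We keep $h$ fixed and vary $(u,p)$ in the direction $(v,\eta)$,
where $v,\eta\in C_{c}^{\infty}([r_{h},\infty))$ need not vanish at $r_{h}$. The
variations of $\tau$ and $H$ are
\[
2\int_{r}^{\infty}s(u'v'+p\eta)\,ds\qquad\text{and}\qquad
-\int_{r}^{\infty}s^{2}(vp+u\eta)\,ds.
\]
The difference quotients of $\tau$ and $U$ vanish for large $r$ and have
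logarithmic growth at $r_{h}$, uniformly in the parameter. By (\ref{F1}) we may
differentiate under the integral sign. Fubini's theorem then gives
\[
\int_{r_{h}}^{\infty}\left[rD(u'v'+p\eta)-r^{2}\Omega(vp+u\eta)
+r^{2}\sigma W'(u)v\right]dr=0.
\]
Since $\eta$ and $v'$ are arbitrary, (\ref{euler}) follows. The derivative of
$\mathcal{E}$ with respect to $h$ is $\omega$, so minimality gives
$|\omega|\leq\lambda$.

The pair $(\Omega,H)$ solves the linear system $\Omega'=q^{2}\sigma H/r^{2}$,
$H'=r^{3}u^{2}\Omega/D$. By logarithmic growth, $\Omega H\rightarrow0$ at
$r_{h}$, and $(\Omega H)'\geq q^{2}\sigma H^{2}/r^{2}$. As in Lemma \ref{ends},
either $\Omega$ and $H$ vanish identically or $\Omega H>0$ everywhere. Since
$H(\infty)=h>0$, both are positive, hence nondecreasing.

$\square$

\begin{lemma}
\label{apriori}If $\kappa$ is small enough, then $u'$ and $p$ are bounded near
$r_{h}$, and (\ref{region}) holds on $(r_{h},\infty)$.
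\end{lemma}

\textbf{Proof.} In this proof $C$ and $C_{1}$ denote positive constants
independent of $\kappa$ and $r_{h}$. Since $\mathcal{E}<\lambda\bar{h}$, we have
$\Theta+\int r^{2}W(u)dr\leq C$. As $H$ is nondecreasing,
\begin{equation}
\lambda\geq\omega\geq q^{2}\int_{r}^{\infty}\frac{\sigma H}{s^{2}}\,ds
\geq\frac{q^{2}H(r)}{r}\,\inf\sigma.\label{field}
\end{equation}
Hence $r\Omega'\leq\lambda/\delta$ and $(r\Omega)'\leq C$. So $r\Omega\leq CD$,
and (\ref{euler}) gives $0\leq p\leq Cu$.

By (\ref{euler}), $u'$ has logarithmic growth at $r_{h}$, so $\mu=\sup u$ is
finite. By (W-iv), $\sigma W'(u)-\Omega p\geq-C\mu$. Thus (\ref{euler}) gives
$u'\geq-C_{1}\mu r$. Let $d=C_{1}^{-1/2}$, and take $\kappa$ so small that
$a\kappa\leq d/2$. Then $u\leq u(d)+\mu/2$ on $(r_{h},d]$, while
$u^{2}\leq2\Theta/d$ on $[d,\infty)$ by (\ref{point}). Therefore $\mu\leq C$.

Now (\ref{euler}) gives $|u'|\leq Cr$ and $p\leq C$. Consequently
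\begin{equation}
\tau\leq\int_{r_{h}}^{d}s(u'^{2}+p^{2})\,ds+\frac{2\Theta}{d}\leq C.\label{tau}
\end{equation}
By (\ref{point}), $W(u)\geq m^{2}u^{2}/4$ beyond a radius independent of
$\kappa$ and $r_{h}$, so $\int r^{2}u^{2}dr\leq C$. For $r\geq d$,
\[
r^{2}u(r)^{2}\leq2\int_{r}^{\infty}s^{2}|uu'|\,ds
\leq\int_{d}^{\infty}s^{2}u^{2}\,ds+2\Theta\leq C.
\]
Since $\mu\leq C$, we conclude that $r^{2}W(u)\leq C$ everywhere.

By (\ref{F1}) and (\ref{tau}), $\inf\sigma\geq1-C\kappa$. Using (\ref{field})
once more, we get
\[
2\kappa U=\frac{1}{\gamma^{2}}\left(\frac{q^{2}H}{r}\right)^{2}
+2\kappa r^{2}W(u)\leq\frac{\lambda^{2}}{\gamma^{2}(1-C\kappa)^{2}}+C\kappa.
\]
Since $\lambda^{2}/\gamma^{2}<\theta$, this and (\ref{tau}) give (\ref{region})
for small $\kappa$.

$\square$

\textbf{Proof of Theorem \ref{exist}.} By Lemma \ref{apriori}, along the
minimizer $F$ and its first derivatives coincide with those of $F_{0}$. Thus
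\[
\sigma=e^{-\kappa\tau},\qquad D'=\sigma(1-2\kappa U).
\]
Put $N=D/(r\sigma)>0$. Then $p=\Omega u/(N\sigma)$, and the last two identities
give (\ref{e1}) and (\ref{e2}). Equations (\ref{e3}) follow from the
definitions of $\Omega$ and $H$, and (\ref{e4}) follows from (\ref{euler}).

The functions $u,H,\sigma$ are continuous up to $r_{h}$. Suppose that they are
$C^{j}$ up to $r_{h}$ and that $W\in C^{j+1}$. The mean value over $[r_{h},r]$
of a $C^{j}$ function is a $C^{j}$ function of $r$. So
$D/(r-r_{h})\geq\delta$ and $\Omega/(r-r_{h})$ are $C^{j}$, and by
(\ref{euler}) the same holds for $p$ and $u'$. Hence $u,H,\sigma,D,\Omega$ are
$C^{j+1}$. This proves the stated regularity. Moreover
$\sigma(r_{h})\geq\delta$, $N(r_{h})=0$ and $N'(r_{h})\geq\delta/r_{h}$.

The function $r^{2}\varrho=U+\frac{1}{2}r^{2}N(u'^{2}+p^{2})$ is bounded near
$r_{h}$. It is integrable, because $rN\leq(r-r_{h})/\delta$. By (\ref{point}),
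$u\rightarrow0$ and $\sigma\rightarrow1$ at infinity. So we have a black hole in
the sense of Definition \ref{bh}. Since $u\geq0$ and $u\not\equiv0$, uniqueness
for (\ref{e4}) gives $u>0$. By (\ref{mass}) and Lemma \ref{min},
$\Lambda=\mathcal{E}/h<\lambda$. Finally, $0<\omega\leq\lambda$ by Lemma
\ref{EL}, and $\omega>\omega_{0}$ by Theorem \ref{nohair}.

$\square$

\begin{remark}
When $\omega_{0}<m$, both $\lambda$ and $\gamma$ can be taken arbitrarily close
to $\omega_{0}$. So neither lower bound in Theorem \ref{nohair} can be raised.
The solutions of Theorem \ref{exist} have $\Lambda<\gamma$; by (\ref{RN}), no
Reissner-Nordstr\"{o}m black hole has their mass and charge.
\end{remark}

\begin{remark}
We do not claim that (W-iii) is sufficient for large $\kappa$, nor that the
solutions are stable. Nonspherical instabilities of $Q$-hair have been observed
numerically in \cite{FHRZ}.
\end{remark}

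\section{Appendix}

Here we prove the upper bound on the frequency, by the usual energy argument
against embedded eigenvalues. We use the notation of Section 3.

\begin{proposition}
\label{freq}Assume (W-i), (W-ii). Every hairy black hole has $|\omega|\leq m$.
\end{proposition}

\textbf{Proof.} Let $v=ru$ and $n=N\sigma$. By Lemma \ref{ends}, $v$ and $v'$
are square integrable at infinity, so $v$ is bounded there. Equation (\ref{e4})
reads
\[
n(nv')'=rAW'(u)-\Omega^{2}v+\frac{nn'}{r}v.
\]
Hence the function $J=(nv')^{2}+\Omega^{2}v^{2}-2r^{2}AW(u)$ satisfies
\[
J'=\frac{2nn'}{r}vv'+2\Omega\Omega'v^{2}-2r^{2}A'W(u)
+2rA\left(uW'(u)-2W(u)\right).
\]
As $r\rightarrow\infty$, we have $\Omega',A'=O(r^{-2})$, because $Q$ and $K$
are bounded. We also have $n'=(D'-n)/r=O(r^{-1})$ by (\ref{sys}), and
$uW'(u)-2W(u)=o(u^{2})$ by (W-ii). Therefore
\[
|J'|\leq o(r^{-1})\left(v^{2}+v'^{2}\right).
\]
Suppose that $|\omega|>m$. Then, for large $r$, $J$ lies between two positive
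multiples of $v^{2}+v'^{2}$, which never vanishes since $u\not\equiv0$. It
follows that $J'\geq-J/(2r)$ for large $r$, so $J\geq cr^{-1/2}$ with $c>0$.
This contradicts the integrability of $v^{2}+v'^{2}$.

$\square$

\begin{thebibliography}{99}

\bibitem{Bek} J. D. Bekenstein, \textit{Novel ``no-scalar-hair'' theorem for
black holes}, Phys. Rev. D \textbf{51} (1995), R6608.

\bibitem{BF} V. Benci, D. Fortunato, \textit{Existence of hylomorphic solitary
waves in Klein-Gordon and in Klein-Gordon-Maxwell equations}, Rend. Lincei Mat.
Appl. \textbf{20} (2009), 243--279.

\bibitem{CLY} R.-G. Cai, L. Li, R.-Q. Yang, \textit{No inner-horizon theorem
for black holes with charged scalar hairs}, JHEP \textbf{03} (2021), 263.

\bibitem{CS} O. Chodosh, Y. Shlapentokh-Rothman, \textit{Time-periodic
Einstein-Klein-Gordon bifurcations of Kerr}, Comm. Math. Phys. \textbf{356}
(2017), 1155--1250.

\bibitem{Col} S. Coleman, \textit{Q-balls}, Nucl. Phys. B \textbf{262} (1985),
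263--283.

\bibitem{FHRZ} J. Ferreira, C. A. R. Herdeiro, E. Radu, M. Zilh\~{a}o,
\textit{Spontaneous spherical symmetry breaking of black holes with resonant
hair}, arXiv:2604.22437.

\bibitem{GS} G. Garc\'{\i}a, M. Salgado, \textit{Regular scalar charged clouds
around a Reissner-Nordstr\"{o}m black hole and no-hair theorems}, Phys. Rev. D
\textbf{104} (2021), 064054.

\bibitem{GH} G. W. Gibbons, C. M. Hull, \textit{A Bogomolny bound for general
relativity and solitons in $N=2$ supergravity}, Phys. Lett. B \textbf{109}
(1982), 190--194.

\bibitem{HR} C. A. R. Herdeiro, E. Radu, \textit{Spherical electro-vacuum black
holes with resonant, scalar Q-hair}, Eur. Phys. J. C \textbf{80} (2020), 390.

\bibitem{HRS} C. Herdeiro, E. Radu, Ya. Shnir, \textit{Reissner-Nordstr\"{o}m
dyonic black holes with gauged scalar hair}, arXiv:2406.10643.

\bibitem{HS} M. Heusler, N. Straumann, \textit{Scaling arguments for the
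existence of static, spherically symmetric solutions of self-gravitating
systems}, Class. Quantum Grav. \textbf{9} (1992), 2177.

\bibitem{Hod} S. Hod, \textit{No-bomb theorem for charged
Reissner-Nordstr\"{o}m black holes}, Phys. Lett. B \textbf{718} (2013), 1489.

\bibitem{HSY1} J.-P. Hong, M. Suzuki, M. Yamada, \textit{Charged black holes in
non-linear Q-clouds with O(3) symmetry}, Phys. Lett. B \textbf{803} (2020),
135324.

\bibitem{HSY2} J.-P. Hong, M. Suzuki, M. Yamada, \textit{Spherically symmetric
scalar hair for charged black holes}, Phys. Rev. Lett. \textbf{125} (2020),
111104.

\bibitem{MB} A. E. Mayo, J. D. Bekenstein, \textit{No hair for spherical black
holes: charged and nonminimally coupled scalar field with self-interaction},
Phys. Rev. D \textbf{54} (1996), 5059--5069.

\bibitem{PS} I. Pe\~{n}a, D. Sudarsky, \textit{Do collapsed boson stars result
in new types of black holes?}, Class. Quantum Grav. \textbf{14} (1997),
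3131--3134.

\bibitem{Re} H. S. Reall, \textit{A third law of black hole mechanics for
supersymmetric black holes and a quasi-local mass-charge inequality}, Phys.
Rev. D \textbf{110} (2024), 124059.

\bibitem{Sud} D. Sudarsky, \textit{A simple proof of a no-hair theorem in
Einstein-Higgs theory}, Class. Quantum Grav. \textbf{12} (1995), 579.

\bibitem{Zh} W. Zheng, \textit{Asymptotically anti-de Sitter spherically
symmetric hairy black holes}, arXiv:2410.04758.

\end{thebibliography}

\end{document}
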